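\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\lox}{\mathrm{lox}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\begin{document}

\title[Counting without mixing]{Counting without mixing for geometrically finite GPS systems}
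\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blayac, Canary, Zhu and Zimmer which counts the periods of a GPS system for a geometrically finite convergence group. The proof works directly with limits of counting measures on the group, and uses no BMS measure, no mixing and no horoballs. It gives the theorem under the optimal non-arithmeticity hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Blayac, Canary, Zhu and Zimmer introduced Gromov--Patterson--Sullivan (GPS) systems in \cite{BCZZ1}, as a framework containing both Busemann cocycles in negative curvature and Iwasawa cocycles of transverse groups. In \cite{BCZZ2} they proved a prime orbit theorem for GPS systems of geometrically finite groups, and deduced one for relatively Anosov groups.

Their proof compactifies a flow space and cuts its quotient into a compact part and cusps. It then uses the Hopf--Tsuji--Sullivan dichotomy to show that the Poincar\'e series diverges, shows that the Bowen--Margulis--Sullivan (BMS) measure is finite and mixing, and derives the equidistribution of closed orbits. We give a proof of the counting theorem which needs none of these steps. It assumes only standard measure theory and the topological facts about convergence groups listed in Section~\ref{sec:convergence}.

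\subsection{Main results}

Let $\Gamma$ be a non-elementary convergence group of a compact metrizable space $M$, and write $M^{(2)}$ for the set of pairs of distinct points. A \emph{continuous GPS system} consists of two continuous proper cocycles $\sigma,\bar\sigma\colon\Gamma\times M\to\R$ and a continuous function $G\colon M^{(2)}\to\R$ with
\begin{equation}\label{eq:GPS}
\bar\sigma(g,x)+\sigma(g,y)=G(gx,gy)-G(x,y).
\end{equation}
The cocycle convention is $\sigma(gh,y)=\sigma(g,hy)+\sigma(h,y)$. A loxodromic element $\gamma$ has an \emph{axis} $u_\gamma=(\gamma^-,\gamma^+)$ and a \emph{period} $\ell_\sigma(\gamma)=\sigma(\gamma,\gamma^+)$. A cocycle is \emph{proper} if its periods tend to $+\infty$ along sequences of distinct loxodromic elements whose axes stay in a compact subset of $M^{(2)}$.

Two loxodromic elements are \emph{weakly conjugate} if their periods agree and their axes lie in the same $\Gamma$-orbit. The set of weak conjugacy classes is denoted by $[\Gamma_{\lox}]^w$. The critical exponent $\delta_\sigma(H)$ of a subgroup $H$ is recalled in Section~\ref{sec:magnitudes}.

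\begin{theorem}\label{thm:main}
Let $\Gamma\subset\mathsf{Homeo}(M)$ be geometrically finite, and let $(\sigma,\bar\sigma,G)$ be a continuous GPS system with $\delta:=\delta_\sigma(\Gamma)<+\infty$. Assume that
\begin{enumerate}
\item the periods $\ell_\sigma(\gamma)$ generate a dense subgroup of $\R$, and
\item every maximal parabolic subgroup $P$ satisfies $\delta_\sigma(P)<\delta$.
\end{enumerate}
Then $\delta>0$ and, as $R\to+\infty$,
\[
\#\{[\gamma]^w\in[\Gamma_{\lox}]^w:0<\ell_\sigma(\gamma)\le R\}\sim\frac{e^{\delta R}}{\delta R}.
\]
\end{theorem}

In \cite[Th.\,1.1]{BCZZ2}, hypothesis (1) is replaced by the assumption that the numbers $\ell_\sigma(\gamma)+\ell_{\bar\sigma}(\gamma)$ generate a dense subgroup. Equation~\eqref{eq:GPS} at the pair $(\gamma^+,\gamma^-)$ gives $\ell_{\bar\sigma}(\gamma)=\ell_\sigma(\gamma^{-1})$. So that assumption implies (1), and Theorem~\ref{thm:main} contains their theorem.

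\begin{remark}
Hypothesis (1) is necessary: if all periods lie in $a\Z$ with $a>0$, then the counting function is constant on each interval $[ka,(k+1)a)$. It is also strictly weaker than the assumption in \cite{BCZZ2}. Let $(\sigma_0,\sigma_0,G)$ be the Busemann GPS system of the Cayley tree of a free group of rank two. Let $\varphi$ be the homomorphism to $\R$ sending the generators to $0$ and to an irrational $\theta\in(0,1)$. Then $(\sigma_0+\varphi,\sigma_0-\varphi,G)$ is a GPS system with $1$ and $1+\theta$ among its periods, while $\ell_\sigma+\ell_{\bar\sigma}$ takes values in $2\Z$.
\end{remark}

The proof follows the pattern of the renewal theorem. We construct a magnitude $\norm{\cdot}$ on $\Gamma$ and a Patterson--Sullivan measure $\mu$, and study the measures
\[
\eta_T=\sum_{g\in\Gamma}e^{-\delta\norm{g}}\,\Dc_{(g^{-1},\,g,\,\norm{g}-T)},
\]
where $\Dc$ denotes a Dirac mass. The substitution $g\mapsto\alpha g$ shows that any limit of $\eta_T$ is equivariant, and this forces it to be a product $\nu\otimes\mu\otimes dt$. We do not need to identify $\nu$. The number of closed orbits is governed by a single integral against $\nu\otimes\mu$, and the same integral appears when a partition of unity is integrated against $\mu$. It therefore equals $1$, up to an error caused by long excursions. That error is the tail of a convergent series over parabolic subgroups.

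\subsection{Historical remarks}

The route from mixing to counting goes back to Margulis \cite{Margulis} and was developed for $\mathrm{CAT}(-1)$ spaces by Roblin \cite{Roblin}. To our knowledge, its implementation in \cite{BCZZ2} is the only earlier proof in the generality of GPS systems. Kim and Oh \cite{KO} gave another proof of finiteness and mixing for relatively Anosov groups. Lalley \cite{Lalley} obtained counting results from renewal theory, using a symbolic coding.

Several known ideas enter our proof. Passing to a limit, showing that it is constant, and finding the constant from a last-visit decomposition is the method of Erd\H{o}s, Feller and Pollard \cite{EFP}. Identifying limits of counting measures through invariance and absolute continuity is the method of Mirzakhani \cite{Mirzakhani}; see also \cite{AH}. The proof of Proposition~\ref{prop:product} is an essential value argument in the sense of Schmidt \cite{Schmidt}. Such arguments are used for horospherical measures by Roblin \cite{Roblin}, Lee--Oh \cite{LO} and Kim \cite{Kim}; see also Choi--Kim \cite{CK}. Series over first returns were used by Pit--Schapira \cite{PS} and Schapira--Tapie \cite{ST}, and for GPS systems by Wen \cite{Wen}.

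Section~\ref{sec:PS} is a variant of the constructions of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}, with the shadows of \cite{BCZZ1}. Atoms are excluded as in Dal'bo--Otal--Peign\'e \cite{DOP} and \cite{BCZZ2}. The estimates of Section~\ref{sec:background} have close relatives in \cite{BCZZ1}, and Lemma~\ref{lem:cusp} and the tail estimate in Section~\ref{sec:proof closed} have counterparts in \cite{BCZZ2}. We prove all of these statements here. We do not reprove the mixing and equidistribution theorems of \cite{BCZZ2}.

\subsection{Outline of paper}

Section~\ref{sec:background} derives an asymptotic formula for $\sigma$ from \eqref{eq:GPS}. Section~\ref{sec:returns} shows that long first returns to a compact set of pairs come from parabolic subgroups. Section~\ref{sec:PS} constructs $\mu$, Section~\ref{sec:limits} describes the limits of $\eta_T$, and Section~\ref{sec:counting} proves Theorem~\ref{thm:main}.

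\section{Background}\label{sec:background}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. We write $\ell=\ell_\sigma$, and $\Lambda$ for the limit set. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Convergence group actions}\label{sec:convergence}

We use the following facts.

\begin{enumerate}
\item[(F1)] The set $\Lambda$ is infinite and every $\Gamma$-orbit in it is dense \cite[Th.\,2S]{Tukia94}.
\item[(F2)] There is a metric $d$ making $\Gamma\sqcup M$ a compact space on which $\Gamma$ acts by homeomorphisms. It induces the given topology on $M$, the points of $\Gamma$ are isolated, and the closure of $\Gamma$ is $\Gb=\Gamma\sqcup\Lambda$. If $g_n\to a\in\Lambda$ and $g_n^{-1}\to b\in\Lambda$, then the maps $g_n$ converge to $a$ locally uniformly off $b$. See \cite{Bowditch} and \cite[Prop.\,2.3]{BCZZ1}.
\item[(F3)] If moreover $a\ne b$, then $g_n$ is loxodromic for large $n$ and $u_{g_n}\to(b,a)$ \cite[Cor.\,2E]{Tukia94}.
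\end{enumerate}

By (F2), the usual definition of a \emph{conical} point $y\in\Lambda$ can be stated as follows: there is a sequence $g_n$ such that $g_n^{-1}$ and $g_n^{-1}y$ converge to distinct points of $\Lambda$. In that case $g_n\to y$. A point $p\in\Lambda$ is \emph{bounded parabolic} if its stabilizer $\Gamma_p$ contains no loxodromic element and acts cocompactly on $\Lambda\smallsetminus\{p\}$. These stabilizers are the \emph{maximal parabolic subgroups}. \emph{Geometric finiteness} means that each limit point is of one of these two types.

\begin{enumerate}
\item[(F4)] A bounded parabolic point is not conical \cite[Prop.\,3.2]{Bowditch}.
\item[(F5)] There are finitely many orbits of bounded parabolic points, and some compact subset of $\Lambda^{(2)}$ meets the orbit of every pair with a conical entry \cite[Th.\,1B, 1C]{Tukia98}.
\end{enumerate}

The pairs whose first entry lies in a given bounded parabolic orbit can also be moved into a compact set, by definition. So $\Gamma$ acts cocompactly on $\Lambda^{(2)}$.

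\subsection{Magnitudes}\label{sec:magnitudes}

A \emph{magnitude} is a function $\norm{\cdot}_\sigma$ on $\Gamma$ such that, for each $\epsilon>0$, the difference $\sigma(g,y)-\norm{g}_\sigma$ is bounded on the set where $d(g^{-1},y)>\epsilon$. Then
\[
\delta_\sigma(H)=\limsup_{R\to\infty}\frac1R\log\#\{g\in H:\norm{g}_\sigma\le R\}.
\]

We make a more precise choice. For $g\in\Gamma$, let $x_g\in\Lambda$ be nearest to $g^{-1}$ and let $y_g\in\Lambda$ be farthest from $x_g$. Put
\[
\norm{g}=\sigma(g,y_g)+G(x_g,y_g).
\]
We have $d(x_g,y_g)\ge\frac12\diam\Lambda$, and so $d(g^{-1},y_g)\ge\frac14\diam\Lambda$. Hence $\norm{g}-\norm{g}_\sigma$ is bounded, and $\norm{\cdot}$ gives the same critical exponents. Since $\delta<\infty$, each set $\{g:\norm{g}\le R\}$ is finite. The series $\sum_g e^{-s\norm{g}}$ converges for $s>\delta$ and diverges for $s<\delta$.

The next lemma is the only step of the proof which uses \eqref{eq:GPS}.

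\begin{lemma}\label{lem:asymptotic}
If $g_n^{-1}\to b\in\Lambda$ and $y_n\to y$ in $\Lambda\smallsetminus\{b\}$, then
\[
\sigma(g_n,y_n)=\norm{g_n}-G(b,y)+o(1).
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences, so assume that $g_n\to a$ and $y_n':=y_{g_n}\to y'$. Then $x_{g_n}\to b$ and $y'\neq b$, so $\norm{g_n}=\sigma(g_n,y_n')+G(b,y')+o(1)$. Fix $x\in\Lambda\smallsetminus\{a\}$. Apply \eqref{eq:GPS} to the pairs $(g_n^{-1}x,y_n)$ and $(g_n^{-1}x,y_n')$ and subtract:
\[
\sigma(g_n,y_n)-\sigma(g_n,y_n')=G(x,g_ny_n)-G(x,g_ny_n')-G(g_n^{-1}x,y_n)+G(g_n^{-1}x,y_n').
\]
By (F2), the right side tends to $G(b,y')-G(b,y)$.
\end{proof}

Taking $g_n=\gamma^n$ and $y_n=\gamma^+$ shows that every period is positive.

\begin{corollary}\label{cor:magnitude}
Let $\epsilon>0$ and $\alpha\in\Gamma$.
\begin{enumerate}
\item $\sigma(g,y)-\norm{g}$ is bounded for $g\in\Gamma$ and $y\in\Lambda$ with $d(g^{-1},y)\ge\epsilon$.
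\item If $g_n\to y\in\Lambda$, then $\norm{\alpha g_n}-\norm{g_n}\to\sigma(\alpha,y)$.
\item $\norm{gh}-\norm{g}-\norm{h}$ is bounded for $g,h\in\Gamma$ with $d(g^{-1},h)\ge\epsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the lemma and compactness. For (2), assume that $g_n^{-1}\to b$. Then $g_n^{-1}\alpha^{-1}\to b$ too. For $z\in\Lambda\smallsetminus\{b\}$ the lemma gives
\[
\norm{\alpha g_n}-\norm{g_n}=\sigma(\alpha g_n,z)-\sigma(g_n,z)+o(1)=\sigma(\alpha,g_nz)+o(1).
\]

For (3), take a sequence of such pairs along which $g_n^{-1}$, $h_n$, $h_n^{-1}$ and $(g_nh_n)^{-1}$ converge in $\Gb$. For all but finitely many $z\in\Lambda$, the point $z$ is not the limit of $h_n^{-1}$ or of $(g_nh_n)^{-1}$, and $h_nz$ converges to a point other than $\lim g_n^{-1}$. Now apply (1) to the three terms of $\sigma(g_nh_n,z)=\sigma(g_n,h_nz)+\sigma(h_n,z)$.
\end{proof}

\subsection{Times}

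For $u=(x,y)\in\Lambda^{(2)}$ and $g\in\Gamma$, put
\[
\tau_u(g)=\sigma(g,g^{-1}y)=-\sigma(g^{-1},y).
\]
One may think of $\tau_u(g)$ as the time at which the line $u$ passes $g$. We have
\[
\tau_u(gh)=\tau_u(g)+\tau_{g^{-1}u}(h)\qquad\text{and}\qquad\tau_{u_\gamma}(\gamma)=\ell(\gamma).
\]

\begin{lemma}\label{lem:times}
Suppose that $g_n$ leaves every finite set, that $u_n\to(x,y)$ and $g_n^{-1}u_n\to(x',y')$ in $\Lambda^{(2)}$, and that $\tau_{u_n}(g_n)$ is bounded below. Then $g_n\to y$, $g_n^{-1}\to x'$ and $\tau_{u_n}(g_n)=\norm{g_n}+O(1)$.
\end{lemma}

\begin{proof}
Write $u_n=(x_n,y_n)$, and assume that $g_n\to a$ and $g_n^{-1}\to b$. If $y\ne a$, then Lemma~\ref{lem:asymptotic} gives $\tau_{u_n}(g_n)=-\sigma(g_n^{-1},y_n)\to-\infty$. So $y=a$. Then $x\neq a$, and $x'=\lim g_n^{-1}x_n=b$. Thus $y'\ne b$, and Lemma~\ref{lem:asymptotic} applies to $\sigma(g_n,g_n^{-1}y_n)$.
\end{proof}

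\begin{corollary}\label{cor:times}
For each compact $K\subset\Lambda^{(2)}$ there is a constant $C$ such that:
\begin{enumerate}
\item if $u\in K$, $g^{-1}u\in K$ and $\tau_u(g)\ge0$, then $\abs{\tau_u(g)-\norm{g}}\le C$;
\item for each $u\in\Lambda^{(2)}$ and each interval $I$ of length one, at most $C$ elements $g$ satisfy $g^{-1}u\in K$ and $\tau_u(g)\in I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from the lemma and compactness. If $g$ and $h$ are as in (2) and $\tau_u(g)\le\tau_u(h)$, then $\tau_{g^{-1}u}(g^{-1}h)\in[0,1]$. So (1) confines $g^{-1}h$ to a fixed finite set.
\end{proof}

\section{First returns for geometrically finite actions}\label{sec:returns}

Fix a compact set $K\subset\Lambda^{(2)}$ with $\Gamma\cdot\inte K=\Lambda^{(2)}$. A \emph{visit} of $u\in\Lambda^{(2)}$ is an element $g$ with $g^{-1}u\in K$, and $\tau_u(g)$ is its \emph{time}. By Corollary~\ref{cor:times}, only finitely many visits of $u$ have time in a given bounded interval.

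A \emph{first return} of $u\in K$ is a visit whose time is positive and as small as possible. We denote this time by $r(u)$, with $r(u)=\infty$ if there is no such visit. Let $\Ac\subset\Gamma$ be the set of all first returns of all points of $K$.

\begin{proposition}\label{prop:returns}
The series $\sum_{\alpha\in\Ac}\norm{\alpha}e^{-\delta\norm{\alpha}}$ converges.
\end{proposition}

The proof rests on a way of producing visits and on a factorization of $\Gamma$.

\begin{observation}\label{obs:visits}
Suppose that $g_n^{-1}u_n$ converges in $\Lambda^{(2)}$. Choose $f\in\Gamma$ such that $f^{-1}$ moves the limit into $\inte K$. Then $(g_nf)^{-1}u_n\in\inte K$ for large $n$, so $g_nf$ is a visit of $u_n$, with time $\tau_{u_n}(g_n)+O(1)$.

In particular, if $y$ is conical, then $u=(x,y)$ has visits $g$ with $g^{-1}u\in\inte K$ and arbitrarily large time. Indeed, for $g_n$ as in the definition of a conical point, $g_n^{-1}u$ converges in $\Lambda^{(2)}$ by (F2), and $\tau_u(g_n)\to+\infty$ by Lemma~\ref{lem:asymptotic}.
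\end{observation}

\begin{lemma}\label{lem:cusp}
Let $p$ be bounded parabolic and let $P=\Gamma_p$. Then $P$ accumulates only at $p$. Moreover, there is a set $D\subset\Gamma$ with $\Gamma=PD$ and $p\notin\overline D$, and
\[
\norm{\beta h}=\norm{\beta}+\norm{h}+O(1)\qquad\text{for }\beta\in P,\ h\in D.
\]
\end{lemma}

\begin{proof}
Choose a compact set $Q\subset\Lambda\smallsetminus\{p\}$ with $PQ=\Lambda\smallsetminus\{p\}$, and let $D=\{\id\}\cup\{h:hp\in Q\}$. Then $\Gamma=PD$. By (F4), there is no sequence such that $g_n$ and $g_np$ converge to distinct points of $\Lambda$. This shows both that $P$ accumulates only at $p$ and that $p\notin\overline D$.

It follows that $\overline P\cap\overline D$ consists of isolated points. So $d(\beta^{-1},h)$ is bounded away from zero for all but finitely many pairs $(\beta,h)\in P\times D$, and Corollary~\ref{cor:magnitude}(3) applies.
\end{proof}

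\subsection{Proof of Proposition~\ref{prop:returns}}

We claim that if $\alpha_n\in\Ac$ converges to $y\in\Lambda$, then $y$ is bounded parabolic and a subsequence lies in a single coset $\Gamma_yh$.

Let $\alpha_n$ be a first return of $u_n=(x_n,y_n)\in K$. Pass to a subsequence such that $u_n\to u$ and $\alpha_n^{-1}u_n\to(x',y')$ in $K$. By Lemma~\ref{lem:times}, $u=(x,y)$ for some $x\neq y$, and
\[
r(u_n)=\norm{\alpha_n}+O(1)\to\infty.
\]
If $y$ were conical, there would be $g$ with $g^{-1}u\in\inte K$ and $\tau_u(g)>0$. For large $n$ this would be a visit of $u_n$ with positive bounded time. So $y=p$ is bounded parabolic.

Write $\alpha_n=\beta_nh_n$ as in Lemma~\ref{lem:cusp}, and suppose that $h_n$ has no constant subsequence. We may assume that $h_n\to z\in\Lambda\smallsetminus\{p\}$ and $h_n^{-1}\to z'$. If a subsequence of $\beta_n$ were equal to $\beta$, then $\alpha_n$ would accumulate at $\beta z\neq p$. So $\beta_n^{\pm1}\to p$. Three applications of (F2) now give, in turn,
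\[
\beta_n^{-1}x_n\to p,\qquad x'=\lim h_n^{-1}(\beta_n^{-1}x_n)=z',\qquad\beta_n^{-1}y_n=h_n(\alpha_n^{-1}y_n)\to z.
\]
These use $x\ne p$, $p\neq z$ and $y'\ne x'$ respectively. Thus $\beta_n^{-1}u_n\to(p,z)\in\Lambda^{(2)}$. By Observation~\ref{obs:visits} and Lemma~\ref{lem:asymptotic}, $u_n$ has a visit with time $\norm{\beta_n}+O(1)$. For large $n$ this time is positive and smaller than $r(u_n)=\norm{\beta_n}+\norm{h_n}+O(1)$. This contradiction proves the claim.

By the claim, each conical point has a neighborhood disjoint from $\Ac$, and each bounded parabolic point $p$ has a neighborhood in which $\Ac$ meets only finitely many cosets $\Gamma_ph$. Since $\Gb$ is compact, $\Ac$ is covered by a finite set and finitely many such cosets. On each of them the series converges, by Lemma~\ref{lem:cusp} and the hypothesis $\delta_\sigma(\Gamma_p)<\delta$. \qed

\section{A Patterson--Sullivan measure}\label{sec:PS}

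\begin{proposition}\label{prop:PS}
There is a probability measure $\mu$ on $\Lambda$ such that $\mu$-almost every point is conical and
\begin{equation}\label{eq:conformal}
\mu(gE)=\int_Ee^{-\delta\sigma(g,z)}\,d\mu(z)
\end{equation}
for all $g\in\Gamma$ and all Borel sets $E\subset\Lambda$.
\end{proposition}

\begin{proof}
For $n\ge1$ put
\[
\omega_n(t)=\exp\Big(-\delta t+\tfrac1n\min\{t,2R_n-t\}\Big),\qquad Z_n=\sum_{g\in\Gamma}\omega_n(\norm{g}).
\]
The sum is finite for any choice of $R_n$. Since $\sum_ge^{-(\delta-1/n)\norm{g}}$ diverges, we can choose $R_n$ so large that $Z_n\ge n$. Let $\mu$ be a subsequential limit of the probability measures $\mu_n=Z_n^{-1}\sum_g\omega_n(\norm{g})\Dc_g$ on $\Gb$. For fixed $g$ the weight $\omega_n(\norm{g})$ is bounded in $n$, so $\mu$ is carried by $\Lambda$. Note that
\begin{equation}\label{eq:ratio}
e^{-\delta s-\abs{s}/n}\le\omega_n(t+s)/\omega_n(t)\le e^{-\delta s+\abs{s}/n}.
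\end{equation}
By Corollary~\ref{cor:magnitude}(2), the function $g\mapsto\norm{\alpha g}-\norm{g}$ extends continuously to $\Gb$ by $\sigma(\alpha,\cdot)$. So for $\phi\in C(\Gb)$, replacing $g$ by $\alpha g$ in $\int\phi\,d\mu_n$ and passing to the limit gives
\[
\int\phi\,d\mu=\int\phi(\alpha z)e^{-\delta\sigma(\alpha,z)}\,d\mu(z).
\]
This is \eqref{eq:conformal}.

Let $p$, $P$ and $D$ be as in Lemma~\ref{lem:cusp}, and fix $s$ with $\delta_\sigma(P)<s<\delta$. That lemma and \eqref{eq:ratio} give $\mu_n(\beta D)\le Ce^{-s\norm{\beta}}$ for all $\beta\in P$ and all $n\ge1/(\delta-s)$. If $F\subset P$ is finite, then $\Gb\smallsetminus F\overline D$ is an open neighborhood of $p$, and so
\[
\mu(\{p\})\le C\sum_{\beta\in P\smallsetminus F}e^{-s\norm{\beta}}.
\]
Hence $\mu(\{p\})=0$. By (F5), there are only countably many such points.
\end{proof}

Fix such a measure $\mu$. It has full support in $\Lambda$ by (F1). Put
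\[
Y_\epsilon(g)=\{z\in\Lambda:d(z,g^{-1})\ge\epsilon\}.
\]
By (F2), for fixed $\epsilon$ the shadows $gY_\epsilon(g)$ shrink:
\begin{equation}\label{eq:shrink}
\sup_{z\in Y_\epsilon(g)}d(gz,g)\to0\quad\text{as }\norm{g}\to\infty.
\end{equation}

\begin{lemma}\label{lem:shadows}
For each $\epsilon>0$ there is $C_\epsilon$ such that, for every interval $I$ of length one and every Borel set $E\subset\Lambda$,
\[
\sum_{\norm{g}\in I}e^{-\delta\norm{g}}\,\mu\big(Y_\epsilon(g)\cap g^{-1}E\big)\le C_\epsilon\,\mu(E).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:conformal} and Corollary~\ref{cor:magnitude}(1), each term is at most $C\mu(gY_\epsilon(g)\cap E)$. So it suffices to bound the number of these shadows which contain a given point $y$.

Choose $x\in\Lambda$ with $d(x,y)\ge\frac12\diam\Lambda$. By \eqref{eq:shrink}, outside a fixed finite set of $g$ the shadow $gY_{\epsilon/2}(g)$ has diameter less than $\frac12\diam\Lambda$. For such $g$, if $y\in gY_\epsilon(g)$ then $x\notin gY_{\epsilon/2}(g)$, and so $d(g^{-1}x,g^{-1}y)\ge\epsilon/2$. Also $\tau_{(x,y)}(g)=\norm{g}+O(1)$. Now apply Corollary~\ref{cor:times}(2).
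\end{proof}

\begin{corollary}\label{cor:upper}
We have $\delta>0$, and $\sum_{\norm{g}\in I}e^{-\delta\norm{g}}\le C$ for all intervals $I$ of length one.
\end{corollary}

\begin{proof}
Fix two non-empty open subsets of $\Lambda$ at distance $2\epsilon>0$ from each other. Every $Y_\epsilon(g)$ contains one of them, so $\mu(Y_\epsilon(g))\ge\theta$ for some fixed $\theta>0$. The lemma with $E=\Lambda$ gives the bound. If $\delta=0$, then $\mu(gY_\epsilon(g))\ge\theta$ for all $g$. By \eqref{eq:shrink}, every point of the infinite set $\Lambda$ would then have mass at least $\theta$.
\end{proof}

\section{Limits of counting measures}\label{sec:limits}

Consider the measures
\[
\eta_T=\sum_{g\in\Gamma}e^{-\delta\norm{g}}\,\Dc_{(g^{-1},\,g,\,\norm{g}-T)}
\]
on $\Gb\times\Gb\times\R$. By Corollary~\ref{cor:upper}, every sequence tending to $+\infty$ has a subsequence $T_n$ such that $\eta_{T_n}$ converges vaguely, that is, against compactly supported continuous functions. Fix such a sequence $T_n$ and call the limit $\eta$. It is carried by $\Lambda\times\Lambda\times\R$.

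\begin{proposition}\label{prop:product}
There is a finite measure $\nu$ on $\Lambda$, possibly zero, such that $\eta=\nu\otimes\mu\otimes dt$.
\end{proposition}

We compute limits of sums over $\Gamma$ by the following rule.

\begin{observation}\label{obs:transfer}
Let $F\in C_c(\Lambda\times\Lambda\times\R)$ and $F_n\colon\Gamma\to\R$. Suppose that, for large $n$, $F_n(g)=0$ unless $\abs{\norm{g}-T_n}\le C$. Suppose also that $F_n(g_n)\to F(x,y,t)$ along any subsequence on which
\begin{equation}\label{eq:converge}
(g_n^{-1},g_n,\norm{g_n}-T_n)\to(x,y,t).
\end{equation}
Then $\sum_ge^{-\delta\norm{g}}F_n(g)\to\int F\,d\eta$.
\end{observation}

\begin{proof}
Extend $F$ to an element of $C_c(\Gb\times\Gb\times\R)$. By compactness, the difference $F_n(g)-F(g^{-1},g,\norm{g}-T_n)$ tends to zero uniformly in $g$. It is supported on a set of bounded total weight, by Corollary~\ref{cor:upper}.
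\end{proof}

The next lemma is a density statement. It gives both absolute continuity and rigidity.

\begin{lemma}\label{lem:zoom}
Let $A\subset\Lambda$ be a Borel set with $\eta(\Lambda\times A\times\R)>0$. Then there are $g_k\in\Gamma$ with $g_k^{-1}\to b\in\Lambda$ such that
\[
\mu(E\smallsetminus g_k^{-1}A)\to0\quad\text{for every compact }E\subset\Lambda\smallsetminus\{b\}.
\]
In particular, $\mu(A)>0$.
\end{lemma}

\begin{proof}
After shrinking $A$, we may assume that it is compact and that $\eta(\Lambda\times A\times I)>\theta>0$ for some open interval $I$ of length one. Fix $\epsilon>0$. Let $A_s$ be the open $s$-neighborhood of $A$ in $\Gb$, and choose $s$ so small that $C_\epsilon\,\mu(A_{2s}\smallsetminus A)\le\epsilon\theta$.

For large $n$, the elements $g\in A_s$ with $\norm{g}\in T_n+I$ have total weight $\sum e^{-\delta\norm{g}}>\theta$. By \eqref{eq:shrink}, they also satisfy $gY_\epsilon(g)\subset A_{2s}$. Lemma~\ref{lem:shadows}, applied to $(\Lambda\cap A_{2s})\smallsetminus A$, shows that one of them has
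\[
\mu\big(Y_\epsilon(g)\smallsetminus g^{-1}A\big)\le\epsilon.
\]
Choose such an element $g_k$ with $\epsilon=1/k$ and $\norm{g_k}\ge k$, and pass to a subsequence along which $g_k^{-1}$ converges.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:product}}

Let $Z$ be the space of Radon measures on $\Lambda\times\R$ with the vague topology. It is separable and metrizable, and translation in the second factor is a jointly continuous flow $(s,\zeta)\mapsto s\cdot\zeta$ on $Z$. By Lemma~\ref{lem:zoom}, $\eta$ vanishes on $\Lambda\times A\times\R$ whenever $\mu(A)=0$. So we can disintegrate
\[
d\eta(x,y,t)=d\eta_y(x,t)\,d\mu(y),
\]
where $y\mapsto\eta_y\in Z$ is Borel and unique almost everywhere.

\medskip\noindent\emph{Step 1: Equivariance.} Fix $\alpha\in\Gamma$ and $F\in C_c(\Gb\times\Gb\times\R)$, and replace $g$ by $\alpha g$ in the sum $\int F\,d\eta_{T_n}$. Under \eqref{eq:converge} we have $(\alpha g_n)^{-1}\to x$, $\alpha g_n\to\alpha y$ and $\norm{\alpha g_n}-\norm{g_n}\to\sigma(\alpha,y)$. So Observation~\ref{obs:transfer} gives
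\[
\int F\,d\eta=\int F\big(x,\alpha y,t+\sigma(\alpha,y)\big)e^{-\delta\sigma(\alpha,y)}\,d\eta(x,y,t).
\]
By \eqref{eq:conformal} and uniqueness of the disintegration,
\begin{equation}\label{eq:equivariant}
\eta_{\alpha y}=\sigma(\alpha,y)\cdot\eta_y
\end{equation}
for all $\alpha\in\Gamma$ and all $y$ in a $\Gamma$-invariant set of full $\mu$-measure.

\medskip\noindent\emph{Step 2: Translation invariance.} Let $\zeta\ne0$ lie in the support of the pushforward of $\mu$ by $y\mapsto\eta_y$. Let $U$ be an open neighborhood of $\zeta$ with $0\notin U$, and put $A=\{y:\eta_y\in U\}$. Then $\eta(\Lambda\times A\times\R)>0$, so Lemma~\ref{lem:zoom} provides $g_k$ and $b$.

Let $\gamma$ be loxodromic. Conjugation does not change the period, so we may assume that $\gamma^+\ne b$. Let $E$ be a small compact neighborhood of $\gamma^+$ in $\Lambda$ with $b\notin E\cup\gamma E$. Then $\mu(E)>0$. The lemma, applied to $E$ and $\gamma E$, shows that for large $k$ the set of $z\in E$ with $g_kz\in A$ and $g_k\gamma z\in A$ has positive measure. For almost every such $z$, \eqref{eq:equivariant} gives $\eta_{g_k\gamma z}=s\cdot\eta_{g_kz}$, where
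\begin{align*}
s&=\sigma(\gamma,z)+\sigma(g_k,\gamma z)-\sigma(g_k,z)\\
&=\sigma(\gamma,z)-G(b,\gamma z)+G(b,z)+o(1).
\end{align*}
The error is uniform on $E$, by Lemma~\ref{lem:asymptotic}, and at $z=\gamma^+$ the main term equals $\ell(\gamma)$. Thus $(s\cdot U)\cap U\neq\varnothing$ for numbers $s$ arbitrarily close to $\ell(\gamma)$. Since $U$ was arbitrary, $\ell(\gamma)\cdot\zeta=\zeta$.

The stabilizer of $\zeta$ is a closed subgroup of $\R$, so hypothesis (1) shows that it is all of $\R$. Hence $\eta_y$ is translation invariant for almost every $y$.

\medskip\noindent\emph{Step 3: Constancy.} We may assume that $\eta\ne0$, so that a point $\zeta$ as in Step 2 exists. Now \eqref{eq:equivariant} reads $\eta_{\alpha y}=\eta_y$, so the set $A$ of Step 2 is $\Gamma$-invariant modulo null sets. By Lemma~\ref{lem:zoom}, $A$ has full measure in $\Lambda\smallsetminus\{b\}$. Translating by an element which moves $b$, we get $\mu(A)=1$. Shrinking $U$, we conclude that $\eta_y=\zeta$ almost everywhere. Finally, a translation invariant Radon measure on $\Lambda\times\R$ has the form $\nu\otimes dt$. \qed

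\section{Counting for geometrically finite actions}\label{sec:counting}

Let $X=\Lambda^{(2)}\times\R$, with the action $g^{-1}(u,t)=(g^{-1}u,t-\tau_u(g))$. This action is proper by Corollary~\ref{cor:times}(1), applied to $g$ or to $g^{-1}$. For a Borel function $f\geq0$ on $X$, put $f^\Gamma(v)=\sum_{g}f(g^{-1}v)$.

Let $c$ be a weak conjugacy class, let $u$ be the axis of one of its elements, and let $S$ be the stabilizer of $u$. Then $\tau_u\colon S\to\R$ is a non-zero homomorphism. By Corollary~\ref{cor:times}(2), its kernel has finite order $m$ and its image is $\ell_0(c)\Z$ for some $\ell_0(c)>0$. If $g\in S$ and $\tau_u(g)>0$, then Lemma~\ref{lem:times}, applied to the powers of $g$, shows that $g$ is loxodromic with axis $u$.

So the classes with axes in $\Gamma u$ correspond to the positive multiples of $\ell_0(c)$, and $c$ contains exactly $m$ elements with any given axis in $\Gamma u$. Consequently
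\begin{equation}\label{eq:unfold}
\sum_{\gamma\in c}\int_\R f(u_\gamma,t)\,dt=\int_0^{\ell_0(c)}f^\Gamma(u,t)\,dt,
\end{equation}
because both sides equal $m\sum_{u'\in\Gamma u}\int_\R f(u',t)\,dt$.

Every class has an element $\gamma$ with $u_\gamma\in K$, and then $\norm{\gamma}=\ell(c)+O(1)$. So Corollary~\ref{cor:upper} gives
\begin{equation}\label{eq:crude}
\pi(R):=\#\{c\in[\Gamma_{\lox}]^w:\ell(c)\le R\}\le Ce^{\delta R}.
\end{equation}
In particular, there is a smallest period $\ell_{\min}>0$.

Theorem~\ref{thm:main} is a consequence of the following local statement.

\begin{theorem}\label{thm:local}
For $\rho\in C_c(\R)$, let
\[
N_\rho(T)=\sum_{c\in[\Gamma_{\lox}]^w}\ell_0(c)\,e^{-\delta\ell(c)}\rho(\ell(c)-T).
\]
Then $N_\rho(T)\to\int\rho\,dt$ as $T\to+\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local} says that the translates of the measure $\kappa=\sum_c\ell_0(c)e^{-\delta\ell(c)}\Dc_{\ell(c)}$ converge vaguely to Lebesgue measure. Together with \eqref{eq:crude}, this shows that $\kappa$ is uniformly bounded on intervals of length one. Since $\delta>0$, it follows that
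\[
\Psi(R):=\sum_{\ell(c)\le R}\ell_0(c)=e^{\delta R}\int_{t\le R}e^{\delta(t-R)}\,d\kappa(t)\sim\frac{e^{\delta R}}{\delta}.
\]
Fix $\theta\in(0,1)$. Among the classes of period at most $R$, at most $\Psi(R)/(\theta R)$ have $\ell_0(c)\ge\theta R$. Each of the others is determined by a class of period at most $\theta R$ and a positive integer at most $R/\ell_{\min}$. By \eqref{eq:crude},
\[
\frac{\Psi(R)}{R}\le\pi(R)\le\frac{\Psi(R)}{\theta R}+CRe^{\theta\delta R}.
\]
Let $R\to\infty$ and then $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

It suffices to prove convergence along a sequence $T_n$ as in Section~\ref{sec:limits}. Write $\eta=\nu\otimes\mu\otimes dt$ for the corresponding limit. Let $C_0$ be the constant of Corollary~\ref{cor:times} for $K$. For $L\ge C_0+1$, put
\[
\varepsilon(L)=\sum_{\alpha\in\Ac,\ \norm{\alpha}\ge L-C_0}\norm{\alpha}e^{-\delta\norm{\alpha}}.
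\]
By Proposition~\ref{prop:returns}, $\varepsilon(L)\to0$ as $L\to\infty$.

Choose a non-negative $\chi_0\in C_c(X)$ with $\chi_0\ge1$ on $K\times[0,L]$, and let $\chi=\chi_0/\max\{1,\chi_0^\Gamma\}$. Then $\chi\in C_c(X)$ and $\chi^\Gamma=\min\{1,\chi_0^\Gamma\}\le1$. Moreover,
\begin{equation}\label{eq:cutoff}
\chi^\Gamma(u,t)=1\quad\text{if $u$ has a visit with time in }[t-L,t].
\end{equation}
Put
\[
w(u)=\int_\R\chi(u,t)\,dt\qquad\text{and}\qquad J_L=\int_{\Lambda^{(2)}}w\,e^{\delta G}\,d(\nu\otimes\mu).
\]
Compactly supported functions on $\Lambda^{(2)}$ or $X$ are extended by zero over the diagonal. We evaluate $J_L$ in two ways. In both statements the constant is independent of $L$.

\begin{lemma}\label{lem:mass}
$\abs{J_L-1}\le C\varepsilon(L)$.
\end{lemma}

\begin{lemma}\label{lem:closed}
$\limsup_{n\to\infty}\abs{N_\rho(T_n)-J_L\int\rho\,dt}\le C_\rho\,\varepsilon(L)$.
\end{lemma}

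Combining the two and letting $L\to\infty$ proves Theorem~\ref{thm:local}. It remains to prove the lemmas.

\subsection{Proof of Lemma~\ref{lem:mass}}

Independently of $L$, choose $x_0\in\Lambda$ and a continuous function $\phi\ge0$ on $\Lambda$ with $\int\phi\,d\mu=1$, whose support $V$ satisfies $\{x_0\}\times V\subset K$. In particular $x_0\notin V$. Put
\[
I(T)=\int_V\phi(y)\,\chi^\Gamma(x_0,y,T)\,d\mu(y).
\]

\medskip\noindent\emph{Step 1: $I(T_n)\to J_L$.} In this step $L$ is fixed. Substituting $y=gz$ in the term of index $g$ gives $I(T_n)=\sum_ge^{-\delta\norm{g}}F_n(g)$, where
\[
F_n(g)=\int\phi(gz)\,\chi\big(g^{-1}x_0,z,T_n-\sigma(g,z)\big)\,e^{\delta(\norm{g}-\sigma(g,z))}\,d\mu(z).
\]
Where the integrand is non-zero, $u=(x_0,gz)$ and $g^{-1}u$ lie in a fixed compact subset of $\Lambda^{(2)}$, and $\tau_u(g)=\sigma(g,z)=T_n+O(1)$. For large $n$, Corollary~\ref{cor:times}(1) then gives $\sigma(g,z)=\norm{g}+O(1)$. So the integrands are uniformly bounded, and $F_n(g)=0$ unless $\norm{g}=T_n+O(1)$.

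Assume \eqref{eq:converge}. We claim that
\[
F_n(g_n)\to\phi(y)\int\chi\big(x,z,G(x,z)-t\big)\,e^{\delta G(x,z)}\,d\mu(z).
\]
If $y\ne x_0$, then $g_n^{-1}x_0\to x$. The integrands converge for $z\ne x$ by Lemma~\ref{lem:asymptotic}, and they eventually vanish at $z=x$. So the claim follows by dominated convergence. If $y=x_0$, then $F_n(g_n)=0$ for large $n$, since otherwise Lemma~\ref{lem:times} would give $y\in V$. So the claim holds in this case too.

By Observation~\ref{obs:transfer}, $I(T_n)$ converges to the integral of the right side against $\nu\otimes\mu\otimes dt$. This integral is $J_L$.

\medskip\noindent\emph{Step 2: $0\le1-I(T)\le C\varepsilon(L)$ for $T\ge0$.} It suffices to bound the $\mu$-measure of the set of conical $y\in V$ with $\chi^\Gamma(x_0,y,T)<1$. Let $y$ be such a point and let $u=(x_0,y)$. The identity is a visit of $u$ with time $0$. Let $g$ be a visit whose time is the largest one not exceeding $T$. By \eqref{eq:cutoff}, $0\le\tau_u(g)<T-L$.

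By Observation~\ref{obs:visits}, $g^{-1}u$ has a first return $\alpha\in\Ac$. Then $g\alpha$ is a later visit of $u$, so $\tau_u(g\alpha)=\tau_u(g)+r(g^{-1}u)>T$. Corollary~\ref{cor:times}(1) gives
\[
\norm{\alpha}\ge L-C_0,\qquad T-\norm{\alpha}-2C_0\le\norm{g}\le T+C_0,
\]
and
\[
-\sigma\big((g\alpha)^{-1},y\big)=\tau_u(g\alpha)\ge\norm{g}+\norm{\alpha}-2C_0.
\]
By \eqref{eq:conformal}, $\int e^{-\delta\sigma((g\alpha)^{-1},y)}\,d\mu(y)=1$. So for fixed $g$ and $\alpha$, Markov's inequality shows that the last condition holds on a set of measure at most $Ce^{-\delta\norm{g}-\delta\norm{\alpha}}$. By Corollary~\ref{cor:upper}, the sum of these bounds over the possible $g$ is at most $C\norm{\alpha}e^{-\delta\norm{\alpha}}$. The sum over $\alpha$ is then at most $C\varepsilon(L)$. \qed

\subsection{Proof of Lemma~\ref{lem:closed}}\label{sec:proof closed}

Let $N'_\rho(T)$ be the sum obtained from $N_\rho(T)$ by replacing $\ell_0(c)$ with $\sum_{\gamma\in c}w(u_\gamma)$.

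\medskip\noindent\emph{Step 1: $N'_\rho(T_n)\to J_L\int\rho\,dt$.} Again $L$ is fixed. We have $N'_\rho(T_n)=\sum_ge^{-\delta\norm{g}}F_n(g)$, where
\[
F_n(g)=w(u_g)\,\rho(\ell(g)-T_n)\,e^{\delta(\norm{g}-\ell(g))}
\]
if $g$ is loxodromic, and $F_n(g)=0$ otherwise. Since $w$ has compact support, Corollary~\ref{cor:times}(1) shows that $F_n(g)=0$ unless $\norm{g}=T_n+O(1)$.

Assume \eqref{eq:converge}. If $x\ne y$, then (F3) and Lemma~\ref{lem:asymptotic} give $u_{g_n}\to(x,y)$ and $\norm{g_n}-\ell(g_n)\to G(x,y)$. So
\[
F_n(g_n)\to w(x,y)\,\rho\big(t-G(x,y)\big)\,e^{\delta G(x,y)}.
\]
If $x=y$, then Lemma~\ref{lem:times} shows that the axes $u_{g_n}$ cannot accumulate in $\Lambda^{(2)}$, so $F_n(g_n)=0$ for large $n$. Observation~\ref{obs:transfer} now gives the stated limit.

\medskip\noindent\emph{Step 2: $\abs{N_\rho(T)-N'_\rho(T)}\le C_\rho\,\varepsilon(L)$.} Let $\chi'$ be the indicator function of
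\[
\{(u,t):u\in K,\ r(u)>L,\ 0\le t<r(u)\}.
\]
The visit times of an axis $u_\gamma$ are invariant under translation by $\ell(\gamma)$. So for every $t$ there is a last visit with time at most $t$. Either this time is at least $t-L$ and \eqref{eq:cutoff} applies, or this visit moves $(u_\gamma,t)$ into the set above. Hence $\chi^\Gamma\le1\le(\chi+\chi')^\Gamma$ on $\{u_\gamma\}\times\R$.

Let $\Gamma_L$ be the set of loxodromic $\gamma$ with $u_\gamma\in K$ and $r(u_\gamma)>L$. By \eqref{eq:unfold},
\[
0\le\ell_0(c)-\sum_{\gamma\in c}w(u_\gamma)\le\sum_{\gamma\in c\cap\Gamma_L}r(u_\gamma).
\]
So it suffices to prove, for every interval $I$ of length one, that
\begin{equation}\label{eq:tail}
\sum_{\gamma\in\Gamma_L,\ \ell(\gamma)\in I}r(u_\gamma)\,e^{-\delta\ell(\gamma)}\le C\varepsilon(L).
\end{equation}

Group the terms according to a first return $\alpha\in\Ac$ of $u_\gamma$. Then $\abs{r(u_\gamma)-\norm{\alpha}}\le C_0$, and so $\norm{\alpha}\ge L-C_0$. Since $\gamma$ is itself a visit of $u_\gamma$ with time $\ell(\gamma)>0$, we have $r(u_\gamma)\le\ell(\gamma)$. Thus $\alpha^{-1}\gamma$ is a visit of $\alpha^{-1}u_\gamma\in K$ with time $\ell(\gamma)-r(u_\gamma)\ge0$, and Corollary~\ref{cor:times}(1) gives
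\[
\abs{\norm{\alpha^{-1}\gamma}+\norm{\alpha}-\ell(\gamma)}\le2C_0.
\]
For fixed $\alpha$, the elements $\alpha^{-1}\gamma$ are distinct and their magnitudes lie in an interval of length $1+4C_0$. By Corollary~\ref{cor:upper}, the terms attached to $\alpha$ therefore sum to at most $C\norm{\alpha}e^{-\delta\norm{\alpha}}$. Summing over $\alpha$ proves \eqref{eq:tail}. \qed

\begin{thebibliography}{99}

\bibitem{AH} F. Arana-Herrera, \emph{Counting problems from the viewpoint of ergodic theory: from primitive integer points to simple closed curves}, arXiv:2202.04156.

\bibitem{BCZZ1} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{BCZZ2} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718.

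\bibitem{Bowditch} B. H. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric group theory down under, de Gruyter, 1999, 23--54.

\bibitem{CK} I. Choi and D. M. Kim, \emph{Classification of horospherical invariant measures in higher rank: The Full Story}, arXiv:2601.22668.

\bibitem{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000), 109--124.

\bibitem{EFP} P. Erd\H{o}s, W. Feller and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. 55 (1949), 201--204.

\bibitem{Kim} D. M. Kim, \emph{Conformal measure rigidity and ergodicity of horospherical foliations}, arXiv:2404.13727.

\bibitem{KO} D. M. Kim and H. Oh, \emph{Relatively Anosov groups: finiteness, measure of maximal entropy, and reparameterization}, arXiv:2404.09745.

\bibitem{Lalley} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

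\bibitem{LO} M. Lee and H. Oh, \emph{Invariant measures for horospherical actions and Anosov groups}, arXiv:2008.05296.

\bibitem{Margulis} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{Mirzakhani} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.

\bibitem{Patterson} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018), 457--510.

\bibitem{Roblin} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{ST} B. Schapira and S. Tapie, \emph{Narrow equidistribution and counting of closed geodesics on noncompact manifolds}, arXiv:1907.10898.

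\bibitem{Schmidt} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics 1, 1977.

\bibitem{Sullivan} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Tukia94} P. Tukia, \emph{Convergence groups and Gromov's metric hyperbolic spaces}, New Zealand J. Math. 23 (1994), 157--187.

\bibitem{Tukia98} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998), 71--98.

\bibitem{Wen} R. Wen, \emph{Finiteness of Bowen--Margulis--Sullivan measure for Gromov--Patterson--Sullivan systems}, arXiv:2604.03982.

\end{thebibliography}

\end{document}
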